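\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=3cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\textsc{Five Growth Regimes in Brochette First-Passage Percolation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Brochette first-passage percolation, all the edges of a line of $\Z^d$ share one passage time. Marivain proved that $T(0,nx)=an\lVert x\rVert_1+o(n)$, where $a$ is the bottom of the support. He found the order of the error when $a=0$ and $d=2$, and left higher dimensions open. We determine this order for every $d\geq3$ when $F(a+t)\asymp t^\beta$, in all directions if $a=0$ and off the coordinate hyperplanes if $a>0$. The error is bounded for $\beta<1$, of order $\log\log n$ for $\beta=1$, of order $(\log n)^\Delta$ with an explicit $\Delta$ for $1<\beta<d-1$, and of order $n^{1-(d-1)/\beta}$ for $\beta>d-1$. At $\beta=d-1$ it is $\exp\sqrt{2\log(d-1)\log n}$, up to a power of $\log n$.
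\end{abstract}
\emph{Keywords:} First-passage percolation, long-range dependence, time constant, phase transition.\\
\emph{AMS classification:} 60K35, 60C05.

\section{Introduction}
\subsection{First-passage percolation and random shortcuts}
First-passage percolation goes back to Hammersley and Welsh \cite{HW}. Each nearest-neighbour edge $e$ of $\Z^d$ receives a passage time $\tau_e\geq0$. The time of a path is the sum of the times of its edges, and $T(x,y)$ is the infimum of the times of the paths from $x$ to $y$. For i.i.d.\ integrable passage times, $T(0,nx)/n$ converges to a time constant, and the order of the next term is a well-known open problem (see \cite{ADH}).

The model studied here is closer to those that contain shortcuts at every scale. Two families are relevant.
\begin{itemize}
\item In long-range percolation with connection probabilities $\lVert x-y\rVert^{-s}$, $d<s<2d$, Biskup \cite{Bis} showed that the graph distance is $(\log n)^{\log 2/\log(2d/s)+o(1)}$. Biskup and Lin \cite{BL} removed the $o(1)$. Chatterjee and Dey \cite{CD} found several growth regimes in the first-passage version, and Hallatschek and Fisher \cite{HF} described a marginal regime of the form $\exp(c\sqrt{\log n})$ in a related dispersal model.
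\item In the Poisson roads metric of Kendall \cite{Ken} and Kahn \cite{Kah}, isotropic lines of $\mathbb R^d$ carry speeds $v$ with intensity $v^{-\beta-1}dv$. This scale-invariant metric is defined for $\beta>d-1$, and its distances scale with exponent $1-(d-1)/\beta$.
\end{itemize}

\subsection{Brochette first-passage percolation}
By a \emph{line} we mean a set $u+\Z e_i$, with $u\in\Z^d$ and $1\leq i\leq d$. The following model is due to Marivain \cite{Mar25}.
\begin{defi}
Attach to the lines i.i.d.\ non-negative variables $(\tau_\ell)$ with distribution function $F$. In Brochette first-passage percolation, every edge of $\ell$ has passage time $\tau_\ell$.
\end{defi}
Let $a$ be the infimum of the support of $F$, and define the \emph{excess}
$$R(z)=T(0,z)-a\lVert z\rVert_1\geq0 .$$
\begin{theo}[\cite{Mar25}, Theorems 1.5 and 1.7]\label{th:old}
If the minimum of $d$ independent passage times is integrable, then $R(nx)/n\to0$ a.s.\ and in $L^1$ for all $x\in\Z^d$. Suppose further that $d=2$, that $F(t)\sim Ct^\beta$ at $0$, and that $\tau$ is bounded and atomless. Then for $x\neq0$, $\E[R(nx)]$ is of order $1$, $\log n$ or $n^{1-1/\beta}$ according as $\beta<1$, $\beta=1$ or $\beta>1$.
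\end{theo}
The case $d\geq3$ is left open in \cite[Remark 1.8]{Mar25}. The later paper \cite{Mar26} studies the transversal deviation of geodesics from $0$ to $ne_1$, when $a>0$ or when $a=0$ and $d=2$. To our knowledge, the order of $T(0,nx)$ for $a=0$ and $d\geq3$ has remained unknown.

\subsection{The results}
We assume that there are $\beta,c_-,c_+>0$ such that
\begin{equation}\label{hyp}
c_-t^\beta\leq F(a+t)\leq c_+t^\beta\qquad\text{for } 0<t\leq1 .
\end{equation}
For $1<\beta<d-1$ we set
$$\Delta=\frac{\log(d-1)}{\log\big((d-1)/\beta\big)}\in(1,+\infty).$$
Our main result replaces the $o(n)$ of Theorem \ref{th:old} by its true order.

\begin{theo}[Order of the excess]\label{th:main}
Let $d\geq3$. Assume \eqref{hyp} and $\E[\tau]<+\infty$. Let $x\in\Z^d\setminus\{0\}$; if $a>0$, suppose that no coordinate of $x$ vanishes. There exist $A_1,A_2>0$ such that, for all $n$ large enough:
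\begin{itemize}
\item If $\beta<1$, \ $A_1\leq\E[R(nx)]\leq A_2$.
\item If $\beta=1$, \ $A_1\log\log n\leq\E[R(nx)]\leq A_2\log\log n$.
\item If $1<\beta<d-1$, \ $A_1(\log n)^\Delta\leq\E[R(nx)]\leq A_2(\log n)^\Delta$.
\item If $\beta=d-1$, \ $(\log n)^{-A_2}\leq \E[R(nx)]\,e^{-\sqrt{2\log(d-1)\log n}}\leq A_2\log n$.
\item If $\beta>d-1$, \ $A_1n^{1-\frac{d-1}{\beta}}\leq\E[R(nx)]\leq A_2n^{1-\frac{d-1}{\beta}}$.
\end{itemize}
\end{theo}
The three middle regimes do not occur in the plane. For instance, with uniform or exponential passage times, $\E[T(0,nx)]$ is of order $\log n$ on $\Z^2$ but of order $\log\log n$ on $\Z^d$ for every $d\geq3$.

The lower bounds hold in a stronger form, in every direction and with no moment condition.

\begin{theo}\label{th:low}
Let $d\geq3$ and assume the upper inequality in \eqref{hyp}. Write $n=\lVert z\rVert_1$. There is a constant $A>0$ with the following properties.
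\begin{enumerate}[label=\alph*)]
\item If $1\leq\beta\leq d-1$, then almost surely, for all but finitely many $z\in\Z^d$,
$$R(z)\geq\begin{cases}A^{-1}\log\log n&\text{if }\beta=1,\\ A^{-1}(\log n)^\Delta&\text{if }1<\beta<d-1,\\ (\log n)^{-A}e^{\sqrt{2\log(d-1)\log n}}&\text{if }\beta=d-1.\end{cases}$$
\item If $\beta>d-1$, then $\P\big(R(z)\leq\eps n^{1-(d-1)/\beta}\big)\leq A\eps^\beta$ for all $z\neq0$ and $\eps>0$.
\end{enumerate}
\end{theo}
Together with Markov's inequality, this shows that the orders in Theorem \ref{th:main} are also those of $R(nx)$ in probability.

\begin{rem}
When $a>0$, some condition on $x$ is necessary. By \cite{Mar26}, geodesics from $0$ to $ne_1$ deviate by order $n^{\beta/(\beta+d-1)}$, so $R(ne_1)$ is at least of this order. We claim no upper bound for $a>0$ and $x$ in a coordinate hyperplane.
\end{rem}
\begin{rem}
Theorem \ref{th:low} quantifies the statement in \cite{Mar26} that the passage time to infinity is infinite for $\beta\geq1$. We do not use that statement. Its proof there counts a bounded number of new lines at each radius, which appears to restrict it to $d=2$.
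\end{rem}

The upper bounds rest on a hierarchy of fast lines, an idea taken from \cite{Bis,Ken}. Our hierarchy joins lines to lines rather than points to points. Each gap then splits into only $d-1$ smaller gaps, which produces the exponent $\Delta$. For the lower bounds, the difficulty is that a path may use the same line many times, so that the disjoint-occurrence arguments of long-range percolation do not apply. The paper is organized as follows.
\begin{itemize}
\item Section \ref{s:up} contains the multiscale construction and the upper bounds.
\item Section \ref{s:one} proves the additional estimate needed when $\beta=1$.
\item Section \ref{s:wit} replaces an arbitrary path by a tree built on distinct lines.
\item Section \ref{s:low} proves Theorem \ref{th:low}, using a lemma on trees given in the Appendix.
\end{itemize}
Throughout, $D=d-1$, $\lg=\log_2$, and $C$ is a constant that may change from line to line. We put $\sigma_\ell=\tau_\ell-a$ and write $T_\sigma$ for the passage time with weights $\sigma$. A path is \emph{monotone} if all its steps lie in $\{e_1,\dots,e_d\}$, and $\vec T_\sigma$ is the minimum over monotone paths. Then
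\begin{equation}\label{sandwich}
R(z)\geq T_\sigma(0,z)\ \text{ for } z\in\Z^d,\qquad R(z)\leq\vec T_\sigma(0,z)\ \text{ for } z\in\N^d .
\end{equation}

\section{The upper bounds}\label{s:up}
In this section and the next we work with the weights $\omega_\ell=X_\ell^{1/\beta}$, where the $X_\ell$ are independent standard exponential variables. A conditioning argument in the spirit of \cite{BK} shows that this is enough.

\begin{lem}\label{lem:comp}
If \eqref{hyp} holds and $\E[\tau]<+\infty$, then $\E[\vec T_\sigma(0,z)]\leq C\,\E[\vec T_\omega(0,z)]$ for all $z\in\N^d$.
\end{lem}
\begin{proof}
Realize $\sigma_\ell=q(X_\ell)$ with $q(u)=\inf\{t\geq 0:F(a+t)\geq1-e^{-u}\}$. By \eqref{hyp}, $q(u)\leq(u/c_-)^{1/\beta}$ for $u\leq c_-$. Put $V_\ell=\min(X_\ell,c_-)$. Since $\sigma_\ell$ is integrable, $\E[\sigma_\ell\mid V_\ell]\leq CV_\ell^{1/\beta}\leq C\omega_\ell$. Take the best monotone path for the weights $V^{1/\beta}$, and bound its $\sigma$-time by conditioning on $V$.
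\end{proof}

Call a line \emph{free} if its weight has been set to $0$. For $\eps,\eps'\in\{0,1\}$ and $z\in\N^d$, let $S_{\eps\eps'}(z)$ be the least $\omega$-time of a monotone path from $0$ to $z$, where $\Z e_1$ is free if $\eps=0$, and $z+\Z e_d$ is free if $\eps'=0$. Thus $S_{11}(z)=\vec T_\omega(0,z)$. For integers $r\geq1$, set
$$\psi_0(r)=\max_{z\in[r,3r]^d}\E[S_{00}(z)],\qquad \psi_1(r)=\max_{z\in[r,3r]^d}\E[S_{10}(z)].$$
By symmetry, $\psi_0$ is unchanged if the two free lines have any two distinct directions. Likewise, $\psi_1$ depends neither on the direction of the free line nor on the endpoint that carries it. Let $M=2d+2$.

\begin{lem}\label{lem:rec}
Let $d\geq2$, $r\geq1$, $\eta\in(0,1)$ and $\min_iz_i\geq Mr$. Then
$$\E[S_{\eps\eps'}(z)]\leq(1-\eta)^{-1/\beta}\big[(d-1)\psi_0(r)+(\eps+\eps')\psi_1(r)\big]+\Gamma(1+\tfrac1\beta)\,\lVert z\rVert_1\,(\eta r^{d-1})^{-1/\beta}.$$
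\end{lem}
\begin{proof}
Write $X_\ell=\min\big(X'_\ell/\eta,\,X''_\ell/(1-\eta)\big)$, where $X'$ and $X''$ are independent copies of $X$. For $1\leq g\leq d$, consider the $r^{d-1}$ lines of direction $e_g$ whose $i$-th coordinate lies in
$$z_i-2r(d-g+\eps')+[0,r)\ \text{ for } i<g,\qquad 2r(g-1+\eps)+[0,r)\ \text{ for } i>g .$$
Let $\ell_g$ minimize $X'$ among them, with two exceptions: if $\eps=0$ take $\ell_1=\Z e_1$, and if $\eps'=0$ take $\ell_d=z+\Z e_d$. These free lines belong to the corresponding families. Every other $\ell_g$ satisfies $\E[\omega_{\ell_g}]\leq\Gamma(1+\frac1\beta)(\eta r^{d-1})^{-1/\beta}$.

For $1\leq g<d$, choose $p_g\in\ell_g$ and $q_g\in\ell_{g+1}$ so that the coordinates $g$ and $g+1$ of $q_g-p_g$ equal $r$. Its other coordinates lie in $[r,3r]$ by construction. Also set
$$q_0=\text{the point of }\ell_1\text{ with first coordinate }\eps r,\qquad p_d=\text{the point of }\ell_d\text{ with last coordinate }z_d-\eps'r .$$
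If $\eps=0$ then $q_0=0$, and otherwise $q_0\in[r,3r]^d$. Similarly $z-p_d$ is $0$ or lies in $[r,3r]^d$. The $g$-th coordinate of $q_{g-1}$ is at most $2rg$, and that of $p_g$ is at least $z_g-2r(d-g+1)$. Since $z_g\geq Mr$, the segment of $\ell_g$ from $q_{g-1}$ to $p_g$ is monotone.

Join $p_g$ to $q_g$ by the best monotone path for the weights $(X'')^{1/\beta}$ with $\ell_g$ and $\ell_{g+1}$ free. In the same way, join $0$ to $q_0$ with $\ell_1$ free, and $p_d$ to $z$ with $\ell_d$ free. All these endpoints and lines are functions of $X'$. So, in the resulting monotone path from $0$ to $z$, the edges outside $\ell_1,\dots,\ell_d$ have expected $\omega$-time at most the first term of the bound. By monotonicity at most $z_g$ edges lie on $\ell_g$, which gives the second term.
\end{proof}

When $d=2$ the two free lines meet, so $\psi_0=0$. The next section proves a substitute for this fact.
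\begin{prop}\label{prop:one}
If $d=3$ and $\beta=1$, then $\sup_r\psi_0(r)<+\infty$.
\end{prop}

\begin{proof}[Proof of the upper bounds in Theorem \ref{th:main}]
Fix $B$. We first bound $\E[\vec T_\omega(0,z)]$ for $z\in[n,Bn]^d$. Take integers $L_k\geq1$ with $L_{k+1}\geq ML_k$, take $\eta_k\in(0,\frac12]$, and put $\delta_k=L_{k+1}(\eta_kL_k^{d-1})^{-1/\beta}$. Lemma \ref{lem:rec} gives, for $m\in\{0,1\}$,
\begin{equation}\label{rec1}
\psi_m(L_{k+1})\leq(1-\eta_k)^{-1/\beta}\big[(d-1)\psi_0(L_k)+m\psi_1(L_k)\big]+C\delta_k .
\end{equation}
For the index $k$ such that $ML_k\leq n<ML_{k+1}$, it also gives
\begin{equation}\label{rec2}
\E[\vec T_\omega(0,z)]\leq C\big(\psi_0(L_k)+\psi_1(L_k)+\delta_k\big).
\end{equation}
Let $H_k=\max(\psi_0(L_k),\frac13\psi_1(L_k))$. For $d\geq3$ we have $d+2\leq3D$, so \eqref{rec1} implies
\begin{equation}\label{rec3}
H_{k+1}\leq(1-\eta_k)^{-1/\beta}DH_k+C\delta_k .
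\end{equation}
Except in the first case below, we take $\eta_k=(k+2)^{-2}$, so that $\prod_k(1-\eta_k)>0$.
\begin{itemize}
\item $\beta>D$. Let $\theta=1-D/\beta$, $\eta_k=\frac12$ and $L_k=b^k$, where the integer $b\geq M$ satisfies $b^\theta\geq2^{1+1/\beta}D$. Then $\delta_k\leq Cb^{k\theta}$, and \eqref{rec3} gives $H_k\leq Cb^{k\theta}$. So \eqref{rec2} is $O(n^\theta)$.
\item $\beta=D$. Let $L_0=1$ and $L_{k+1}=MD^kL_k$. Then $\delta_k\leq C(k+2)D^k$, so $H_k\leq C(k+2)^2D^k$. Since $n\geq L_k\geq D^{k(k-1)/2}$, we have $k\leq1+\sqrt{2\log n/\log D}$. So \eqref{rec2} is $O\big(e^{\sqrt{2\log D\log n}}\log n\big)$.
\item $1<\beta<D$. Let $\rho=D/\beta$ and $L_{k+1}=\lceil L_k^\rho\rceil$, with $L_0$ large. Then $\delta_k\leq2(k+2)^{2/\beta}$, so $H_k\leq CD^k$. Since $\log n\geq\log L_k\geq\rho^k$, we have $D^k\leq(\log n)^\Delta$.
\item $\beta=1$, in dimension $3$. Let $L_0=M^2$ and $L_{k+1}=\lceil L_k^{3/2}\rceil$. Then $\delta_k$ is bounded. By Proposition \ref{prop:one} and \eqref{rec1}, $\psi_1(L_k)\leq C(k+1)$. So \eqref{rec2} is $O(\log\log n)$.
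\item $\beta<1$, in dimension $2$. Let $L_k=M^k$. Then $\sum_k\delta_k<+\infty$ and $\psi_0=0$, so \eqref{rec1} and \eqref{rec2} are bounded.
\end{itemize}
The last two bounds extend from dimension $d'\in\{3,2\}$ to every $d\geq d'$. Indeed, $z$ is a sum of $d$ vectors, the $g$-th of which is supported on the coordinates $g,\dots,g+d'-1$ modulo $d$, with entries between $\lfloor n/d'\rfloor$ and $Bn$ there. Each vector is crossed inside a $d'$-dimensional sublattice, which carries a copy of the $d'$-dimensional model.

If $x$ has no zero coordinate, we conclude by symmetry, \eqref{sandwich} and Lemma \ref{lem:comp}. If $a=0$, we write any other $x$ as a sum of two such vectors and use the triangle inequality.
\end{proof}

\section{The case $\beta=1$}\label{s:one}
We now prove Proposition \ref{prop:one}. The two free lines will be joined by a path made of about $\log L$ segments, each of time about $1/\log L$. We find it by a second moment computation over pairs of oriented paths, a method that goes back to Kesten's argument in \cite{CoxD}.

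\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $L$ be large and $z\in[L,3L]^3$. By symmetry we may take the free lines to be $\Z e_1$ and $z+\Z e_2$. Let $S$ be the corresponding monotone passage time. The variables $U_\ell=1-e^{-X_\ell}$ are uniform on $[0,1]$, and $\omega_\ell=X_\ell\leq2U_\ell$ whenever $U_\ell\leq\frac12$.

\paragraph{Candidate paths.} Let $\mu(s)=1/(hs)$ be a probability measure on the integers of $[L^{4/5},L^{9/10}]$, so that $h\sim\frac1{10}\log L$. Fix $N\equiv1\pmod 3$ with $\lg L\leq N\leq\lg L+3$. Let $Q$ be the law of a sequence $\mathbf s=(s_1,\dots,s_N)$ of independent integers, where $s_1$ is uniform on $\{1,\dots,\lfloor L/4\rfloor\}$ and $s_2,\dots,s_N$ have law $\mu$.

The path associated with $\mathbf s$ starts at $0$, and its $j$-th segment has length $s_j$ and direction $e_j$, with directions read modulo $3$. Put $y_{-2}=y_{-1}=y_0=0$ and $y_j=y_{j-3}+s_j$. For $2\leq j\leq N+1$, let $\ell_j$ be the line of direction $e_j$ whose coordinates in the directions $e_{j-2},e_{j-1}$ are $y_{j-2},y_{j-1}$. The first segment is free, and the $j$-th lies on $\ell_j$ for $j\geq2$. The path stays in $[0,L/3]^3$ and ends at $(y_N,y_{N-2},y_{N-1})\in\ell_{N+1}$. The lines $\ell_j$ are distinct, because $y_{j+3}>y_j$.

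Set $\pi_j=2\mu(s_j)$ for $2\leq j\leq N$, and $\pi_{N+1}=1/L$. Call $\mathbf s$ \emph{good} if $U_{\ell_j}\leq\pi_j$ for $2\leq j\leq N+1$. A good path has time at most $4N/h\leq C$, and its line $\ell_{N+1}$ has weight at most $2/L$. Define
$$Z_y=\sum_{\mathbf s\text{ good},\ y_N=y}Q(\mathbf s)\prod_{j=2}^{N+1}\pi_j^{-1},\qquad Z=\sum_yZ_y ,$$
so that $\E[Z]=1$.

\paragraph{The second moment.} Fix $\mathbf s$ and draw $\mathbf s'$ according to $Q$. Say that $\ell'_i$ is \emph{shared} if it is one of $\ell_2,\dots,\ell_{N+1}$. Let $W_j$ be the product of $1/\pi'_i$ over the shared lines $\ell'_i$ with $2\leq i\leq j$. The probability that $\mathbf s$ and $\mathbf s'$ are both good is at most $W_{N+1}\prod_j\pi_j\pi'_j$. Hence
\begin{equation}\label{second}
\E[Z^2]\leq\max_{\mathbf s}Q[W_{N+1}],\qquad \E\Big[\sum_yZ_y^2\Big]\leq\max_{\mathbf s}Q[W_{N+1};\,y'_N=y_N].
\end{equation}
After $j$ segments, $1\leq j\leq N$, we put $\mathbf s'$ in one of three states:
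\begin{itemize}
\item state $2$ if $\ell'_{j+1}$ is shared;
\item state $1$ if it is not, but $y'_j\in\{y_0,\dots,y_N\}$;
\item state $0$ otherwise.
\end{itemize}
Given the first $j$ segments, at most $N+1$ values of $s'_{j+1}$ lead to state $1$. At most one value leads to state $2$, and none does from state $0$. Indeed, $\ell'_{j+2}=\ell_k$ forces $k\equiv j+2 \pmod 3$ and $y_{k-2}=y'_j$, which determines $k$, and then $y'_{j+1}=y_{k-1}$.

Let $u_j,v_j,w_j$ be the $Q$-expectations of $W_j$ on the states $0,1,2$, and let $p=(N+1)L^{-4/5}$. From states $0$ and $1$, we have $W_{j+1}=W_j$ and each value of $s'_{j+1}$ has probability at most $L^{-4/5}$. From state $2$, each of the at most $L^{9/10}$ values contributes $\mu(s'_{j+1})/\pi'_{j+1}=\frac12$. So for $1\leq j<N$,
$$u_{j+1}\leq u_j+v_j+L^{9/10}w_j,\qquad v_{j+1}\leq p(u_j+v_j)+(N+1)w_j,\qquad w_{j+1}\leq pv_j+\tfrac12w_j .$$
Initially $u_1\leq1$, $v_1\leq p$ and $w_1\leq5/L$. For $L$ large, induction on $j\leq N$ gives
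$$u_j\leq1+jL^{-1/20},\qquad v_j\leq3p,\qquad w_j\leq6p^2+10\cdot2^{-j}/L .$$
In particular $w_N\leq7p^2$. By \eqref{second}, with the maximum over $\mathbf s$ understood,
$$\E[Z^2]\leq u_N+v_N+Lw_N\leq1+o(1),\qquad \E\Big[\sum_yZ_y^2\Big]\leq v_N+Lw_N\leq L^{-0.59}.$$
So, with probability tending to $1$, we have $Z\geq\frac12$ and $\sum_yZ_y^2\leq L^{-0.58}$. By the Cauchy--Schwarz inequality, good sequences then realize at least $\frac14L^{0.58}$ values of $y_N$.

\paragraph{Joining the two sides.} Apply the same construction from $z$, through the symmetry $(x_1,x_2,x_3)\mapsto z-(x_2,x_1,x_3)$, and mark its variables with bars. To a good pair $(\mathbf s,\bar{\mathbf s})$ associate the line $\ell$ of direction $e_3$ with $x_1=y_N$ and $x_2=z_2-\bar y_N$. It meets both $\ell_{N+1}$ and $\bar\ell_{N+1}$. Following the first path, then $\ell_{N+1}$, $\ell$, $\bar\ell_{N+1}$, and then the second path, we obtain a monotone path from $0$ to $z$. Its time is at most $C+3L\omega_\ell$.

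Lines of direction $e_3$ with $0\leq x_1\leq L/3$ and $x_2\geq2L/3$ meet neither $[0,L/3]^3$ nor $z-[0,L/3]^3$. Their weights are therefore independent of the two families of good sequences. With probability tending to $1$ there are at least $\frac1{16}L^{1.16}$ candidates for $\ell$, and one of them has $\omega_\ell\leq1/L$. So there is a constant $K$ such that $\P(S>K)\leq\frac14$ for all large $L$, uniformly in $z$.

Finally write $X=2\min(X',X'')$ with independent copies $X',X''$, and let $S',S''$ be the corresponding passage times. Then $S\leq2\min(S',S'')\leq2K+2S''\mathbf 1_{S'>K}$, so $\E[S]\leq2K+\frac12\E[S]$. Since $\E[S]$ is finite, $\E[S]\leq4K$.
\end{proof}

\section{Paths that return to a line}\label{s:wit}
From now on only the upper inequality in \eqref{hyp} is used, and times are measured with $\sigma$. The \emph{class} $\kappa(\ell)$ of a line, and of each of its edges, is the least integer $c\geq0$ such that $\sigma_\ell\geq2^{-c}$. The classes are i.i.d., and
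\begin{equation}\label{class}
\P(\kappa\geq c)\leq C2^{-\beta c}.
\end{equation}
A geodesic may leave a line, travel far on a faster one, and come back. Such a detour cannot be erased without increasing the time. We shall instead charge the displacement to a line of the detour and discard the return trip.

\begin{defi}
A \emph{witness} of size $N\geq0$ from $p_1$ to $p_{N+1}$ consists of points $p_1,\dots,p_{N+1}$, \emph{distinct} lines $\ell_1,\dots,\ell_N$ and indices $1\leq k_j\leq j$ such that, with $\kappa_j=\kappa(\ell_j)$, for all $j\leq N$,
$$p_j\in\ell_j,\qquad p_{j+1}\in\ell_{k_j},\qquad \kappa_l<\kappa_j\ \text{ for } k_j\leq l<j .$$
Its \emph{cost} is $\sum_j\max(1,s_j)2^{-\kappa_j}$, where $s_j=\lVert p_{j+1}-p_{k_j}\rVert_1$.
\end{defi}

\begin{lem}\label{lem:wit}
For every finite path of time at most $t$, there is a witness with the same endpoints and cost at most $2t$. Its lines are used by the path, and one of them has the largest class on the path.
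\end{lem}
\begin{proof}
We cut the path into consecutive blocks of edges with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The first edges of the blocks lie on distinct lines $\ell_1,\dots,\ell_N$.
\item Every edge of block $j$ has class at most $\kappa_j$.
\item The last edge of block $j$ lies on some $\ell_{k_j}$ with $k_j\leq j$, and $\kappa_l<\kappa_j$ for $k_j\leq l<j$.
\end{enumerate}
This is done by adding the edges one at a time. If the new edge lies on none of the $\ell_j$, it forms a new block $N+1$, with $k_{N+1}=N+1$. If it lies on $\ell_k$, let $j$ be the first index of $\{k,\dots,N\}$ at which $\kappa_j$ is maximal over this set. Merge the blocks $j,\dots,N$ with the new edge, and reset $k_j=k$. In both cases (i)--(iii) are preserved.

Let $p_j$ be the first vertex of block $j$, let $p_{N+1}$ be the end of the path, and let $n_j$ be the number of edges in block $j$. This defines a witness. By (ii), it contains a line of maximal class and $\sum_ln_l2^{-\kappa_l}\leq t$. Moreover $\max(1,s_j)\leq\sum_{l=k_j}^jn_l$. For fixed $l$, the indices $j$ with $k_j\leq l\leq j$ begin with $l$, and by (iii) their classes are strictly increasing. So the cost is at most
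$$\sum_ln_l\sum_{j:\,k_j\leq l\leq j}2^{-\kappa_j}\leq2\sum_ln_l2^{-\kappa_l}\leq2t. \qedhere$$
\end{proof}

There are $N!$ possible sequences $(k_j)$, but the constraint on the classes leaves only exponentially many on average.

\begin{lem}\label{lem:count}
Let $u\in\Z^d$, $\lambda>0$ and $f:\N\to[0,+\infty)$. Summing over the witnesses of size $N$ that start at $u$,
$$\E\Big[\sum e^{-\lambda\,\mathrm{cost}}\prod_{j=1}^Nf(\kappa_j)\Big]\leq\Big(\frac{12d}{\lambda}\,\E[2^\kappa f(\kappa)]\Big)^N .$$
If we keep only the witnesses whose endpoint lies on a line of class at least $c$ other than $\ell_1,\dots,\ell_N$, the bound can be multiplied by $d\,\P(\kappa\geq c)$.
\end{lem}
\begin{proof}
We may assume that $I=\E[2^\kappa f(\kappa)]$ is finite and positive. A witness is determined by the directions of its lines, the indices $k_j$, and the signed displacements from $p_{k_j}$ to $p_{j+1}$. When these data give distinct lines, the classes $\kappa_j$ are i.i.d. They are also independent of the classes of the other lines through $p_{N+1}$, which accounts for the last assertion.

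For a sequence $(c_1,\dots,c_N)$, let $m_j$ be the number of $k\leq j$ such that $c_l<c_j$ for all $k\leq l<j$. Since $\sum_{s\in\Z}e^{-\alpha\max(1,|s|)}\leq3/\alpha$, the expectation is at most
$$d^N\sum_{c_1,\dots,c_N}\prod_{j=1}^N\P(\kappa=c_j)f(c_j)\,m_j\,\frac{3\cdot2^{c_j}}{\lambda}=\Big(\frac{3dI}{\lambda}\Big)^N\,\widetilde\E\Big[\prod_jm_j\Big],$$
where under $\widetilde\E$ the $c_j$ are i.i.d.\ with law $I^{-1}2^cf(c)\P(\kappa=c)$. Adding independent uniform variables of $[0,1)$ to the $c_j$ can only increase each $m_j$. Hence $\widetilde\E[\prod_jm_j]\leq g_N$, where $g_N$ is the same expectation for a uniform permutation. If the maximum is at position $k$, then $m_k=k$ and the two sides contribute independently. So $g_0=1$ and
$$g_N=\frac1N\sum_{k=1}^Nk\,g_{k-1}g_{N-k}\leq\sum_{k=1}^Ng_{k-1}g_{N-k}.$$
Thus $g_N$ is at most the $N$-th Catalan number, which is at most $4^N$.
\end{proof}

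\section{The lower bounds}\label{s:low}
By \eqref{sandwich}, it suffices to prove Theorem \ref{th:low} with $T_\sigma(0,z)$ in place of $R(z)$. We begin with the two simpler cases.

\begin{proof}[Proof of Theorem \ref{th:low} for $\beta>d-1$]
The first $n$ edges of a path from $0$ to $z$ lie in $[-n,n]^d$, and this box meets $d(2n+1)^D$ lines. If $T_\sigma(0,z)\leq\eps n^{1-D/\beta}$, one of these lines has $\sigma_\ell\leq\eps n^{-D/\beta}$. A union bound concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low} for $\beta=1$]
Let $c\geq1$ be an integer and $t_0<1$. Let $G(u,c)$ be the event that some path from $u$ has at least $2^{c-1}$ edges and time at most $t_0$. Such a path contains an edge of class at least $c$. Stop it just before the first such edge and apply Lemma \ref{lem:wit}. We get a witness of cost at most $2t_0$, whose classes are all less than $c$ and whose endpoint lies on a line of class at least $c$.

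By \eqref{class}, $\E[2^\kappa\mathbf 1_{\kappa<c}]\leq C_0c$. Lemma \ref{lem:count}, with $f(\kappa)=\mathbf 1_{\kappa<c}$ and $\lambda=24dC_0c$, gives
$$\P(G(u,c))\leq Ce^{2\lambda t_0}2^{-c}\sum_{N\geq0}2^{-N}\leq C2^{-c/2},$$
provided $t_0$ is a small enough constant, independent of $c$.

Let $c_k=(2d+2)^k$ and $\mathcal Q_k=[-2^{c_k},2^{c_k}]^d$. The probability that $G(u,c_{k+1})$ occurs for some $u\in\mathcal Q_k$ is at most $C2^{dc_k-c_{k+1}/2}=C2^{-c_k}$. By the Borel--Cantelli lemma, almost surely, for all large $k$, every path from $\partial\mathcal Q_k$ to $\partial\mathcal Q_{k+1}$ takes time more than $t_0$. A path from $0$ to $z$ makes at least $C^{-1}\log\log n$ such crossings in succession when $n$ is large.
\end{proof}

In the remaining cases we show that fast lines in a witness must be accompanied by about $D$ times as many fairly fast lines. For a given witness, let $\Lambda(m)$ be the sum of the $m$ largest classes $\kappa_j$, or of all of them if $m>N$.

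\begin{prop}\label{prop:ent}
Let $\beta>1$. There is a constant $C$ such that for all $t\geq2$, with probability at least $1-C/t$, every witness from $0$ of cost at most $2t$ satisfies, for all $m\geq1$, $\Lambda(m)\leq Ct$ and
\begin{equation}\label{key}
\beta\Lambda(m)\leq\Lambda(Dm)+Dm\lg\Big(1+\frac tm\Big)+Cm\lg\Big(2+\frac{\Lambda(Dm)}m\Big)+4\lg t .
\end{equation}
\end{prop}
\begin{proof}
Let $\alpha=(\beta-1)/2$ and $f(c)=2^{\alpha(1+c)}$. By \eqref{class}, $I=\E[2^\kappa f(\kappa)]$ is finite. Apply Lemma \ref{lem:count} with $\lambda=24dI$, sum over $N$, and use Markov's inequality. For a large constant $C_1$, with probability at least $1-2e^{-t}$, every witness from $0$ of cost at most $2t$ satisfies
\begin{equation}\label{size}
\sum_j(1+\kappa_j)\leq C_1t .
\end{equation}
We work on this event. The right-hand side of \eqref{key} is non-decreasing in $m\geq N$ while the left-hand side is constant there, so we may assume $1\leq m\leq N$. Put $A=\Lambda(m)$ and $B=\Lambda(Dm)$, and select $m$ lines of the witness whose classes add up to $A$.

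\paragraph{Encoding the selected lines.} Form a tree on $\{0,1,\dots,N+1\}$, rooted at $0$. Vertex $1$ is attached to $0$ by an edge of class $0$ and length $0$. Vertex $j+1$ is attached to $k_j$ by an edge of class $\kappa_j$, length $s_j$, and the direction of $\ell_{k_j}$. Order the children of each vertex arbitrarily, set $p_0=0$, and list the selected lines $\ell_j$ in the depth-first order of the vertices $j$.

Fix a coordinate $i$. Mark the vertices $j$ such that $\ell_j$ is selected and is not parallel to $e_i$. The $i$-th coordinate of such a line is that of $p_j$. Reset to $0$ the class and the length of every tree edge not in direction $e_i$, and apply Lemma \ref{lem:tree} of the Appendix. It gives a non-crossing map $\varphi_i$ and integers $\gamma_{i,b}\geq0$, indexed by the marked vertices. Let $\zeta_{i,b}$ be the difference between the $i$-th coordinates of the points attached to the marked vertices $b$ and $\varphi_i(b)$. Then $|\zeta_{i,b}|$ is at most the distance between these vertices in the modified tree.

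There are exactly $Dm$ pairs $(i,b)$. Each tree edge has only one direction, so the non-zero $\gamma_{i,b}$ are classes of distinct lines of the witness. Therefore
\begin{equation}\label{code}
\sum_{i,b}\gamma_{i,b}\leq B,\qquad\sum_{i,b}2^{-\gamma_{i,b}}|\zeta_{i,b}|\leq8t .
\end{equation}
The list of the $m$ directions, the maps $\varphi_i$, and the integers $\gamma_{i,b},\zeta_{i,b}$ form a \emph{code}, which determines the selected lines.

\paragraph{Counting the codes.} Specify each $\zeta_{i,b}$ by its sign and by the quotient and remainder of $|\zeta_{i,b}|$ modulo $2^{\gamma_{i,b}}$. The number of codes satisfying \eqref{code} is then at most
$$d^m\,4^{Dm}\binom{B+Dm}{Dm}\,2^{Dm}\binom{\lfloor8t\rfloor+Dm}{Dm}\,2^B .$$
By \eqref{class}, $m$ given distinct lines have total class $A$ with probability at most $\binom{A+m}mC^m2^{-\beta A}$. Use $\binom{y+k}k\leq e^k(1+y/k)^k$ and $A\leq B$. For fixed $(m,A,B)$, the probability that some code satisfying \eqref{code} describes $m$ distinct lines of total class $A$ is at most
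$$2^{B-\beta A}\Big(1+\frac tm\Big)^{Dm}\Big(2+\frac Bm\Big)^{Cm}.$$
With this constant $C$, the bound is less than $t^{-4}$ whenever $(m,A,B)$ violates \eqref{key}. By \eqref{size} there are at most $(C_1t+1)^3$ triples to consider, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low} for $1<\beta\leq d-1$]
By the Borel--Cantelli lemma, almost surely the conclusion of Proposition \ref{prop:ent} holds with $t=D^K$ for all integers $K\geq K_0$, where $K_0$ is random. Given $z$, let $K\geq K_0$ be the least integer such that $T_\sigma(0,z)<D^K$. Take a path from $0$ to $z$ of time less than $D^K$, and its witness from Lemma \ref{lem:wit}. Put
$$\rho=D/\beta\geq1,\qquad b_j=\Lambda(D^{K-j})/D^{K-j}\quad(0\leq j\leq K).$$
Then $b_0\leq C$, and $b_K$ is the largest class on the path. The path has at least $n$ edges, each of time at least $2^{-b_K}$, so
\begin{equation}\label{nK}
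\lg n\leq b_K+K\lg D .
\end{equation}
Inequality \eqref{key} with $m=D^{K-j}$ gives, for $1\leq j\leq K$,
\begin{equation}\label{brec}
b_j\leq\rho\,(b_{j-1}+j\lg D)+C\lg(2+b_{j-1})+CKD^{j-K}.
\end{equation}
Since $KD^{j-K}\leq j+1$, we first get $b_j\leq C(b_{j-1}+j)$, and hence $\lg(2+b_{j-1})\leq Cj$. Inserting this in \eqref{brec} gives $b_j\leq\rho b_{j-1}+Cj$.
\begin{itemize}
\item If $\beta<D$, then $\rho>1$ and $b_K\leq C\rho^K=C(D^K)^{1/\Delta}$. By \eqref{nK}, $D^K\geq C^{-1}(\log n)^\Delta$.
\item If $\beta=D$, then $\rho=1$ and $b_j\leq C(j+1)^2$. Inserting this in \eqref{brec} and summing over $j$ gives $b_K\leq\frac12K^2\lg D+CK\lg(2+K)$. By \eqref{nK}, for $n$ large,
$$K\geq\sqrt{2\log n/\log D}-C\log\log n .$$
\end{itemize}
In both cases $K>K_0$ once $n$ is large. Then $T_\sigma(0,z)\geq D^{K-1}$ by minimality of $K$, which is the required bound.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
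For $\beta\geq1$, Theorem \ref{th:low} shows that, with suitable constants and for $n$ large, $R(nx)$ exceeds the announced order with probability at least $\frac12$. This gives the lower bounds on $\E[R(nx)]$. For $\beta<1$, $R(nx)$ is at least the minimum of $\sigma_\ell$ over the $d$ lines through $0$, and this minimum is almost surely positive.
\end{proof}

\appendix
\section{Appendix}
The following deterministic lemma was used to encode the selected lines. Call a map $\varphi:\{1,\dots,r\}\to\{0,\dots,r-1\}$ \emph{non-crossing} if $\varphi(b)<b$ for all $b$, and there are no $b,b'$ with $\varphi(b)<\varphi(b')<b<b'$. Such a map is the parent map of a plane tree labelled in depth-first order, so there are at most $4^r$ of them.

\begin{lem}\label{lem:tree}
Consider a finite rooted plane tree in which each edge $e$ has an integer class $c_e\geq0$ and a length $s_e\geq0$. Let $v_0$ be the root, and let $v_1,\dots,v_r$ be distinct other vertices, listed in depth-first order. There exist a non-crossing map $\varphi$ and integers $\gamma_1,\dots,\gamma_r$, which are the classes of $r$ distinct edges, such that
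$$\sum_{b=1}^r2^{-\gamma_b}\,\mathrm{dist}(v_b,v_{\varphi(b)})\leq4\sum_e2^{-c_e}s_e .$$
\end{lem}
\begin{proof}
Call $v_0,\dots,v_r$ the marked vertices, and call \emph{$c$-component} a component of the forest formed by the edges of class at most $c$. Let $\gamma_b$ be the least $c\geq0$ such that the $c$-component of $v_b$ contains some $v_{b'}$ with $b'<b$. Let $\varphi(b)$ be the largest such $b'$ for $c=\gamma_b$.

The number of $b$ with $\gamma_b=c$ equals the decrease in the number of components containing a marked vertex when the edges of class $c$ are added. Each edge lowers this number by at most one. So the $\gamma_b$ are classes of distinct edges.

Suppose that $\varphi(b)<\varphi(b')<b<b'$. Let $K$ be the $\gamma_b$-component of $v_b$, and $K'$ the $\gamma_{b'}$-component of $v_{b'}$. Disjoint subtrees cannot interlace in depth-first order, so $K$ and $K'$ meet, and hence one contains the other. If $K\subset K'$, then $v_b\in K'$ contradicts the maximality of $\varphi(b')$. If $K'\subset K$, then $v_{\varphi(b')}\in K$ contradicts the maximality of $\varphi(b)$. Thus $\varphi$ is non-crossing.

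Finally, if $\gamma_b=c$, then $v_{\varphi(b)}$ and $v_b$ are consecutive marked vertices of a $c$-component. The descendants of an edge form an interval in depth-first order, so each edge of the component separates at most two consecutive pairs. Hence
$$\sum_{b:\,\gamma_b=c}\mathrm{dist}(v_b,v_{\varphi(b)})\leq2\sum_{e:\,c_e\leq c}s_e .$$
Multiplying by $2^{-c}$ and summing over $c$ gives the result.
\end{proof}

\end{document}
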